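\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\wX}{\langle\mathcal X\rangle}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{Berry--Esseen Theorems for Biorthogonal Ensembles and Regularity of Recurrence Coefficients}
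\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Breuer and Duits proved a Central Limit Theorem for biorthogonal ensembles whose recurrence matrix has a Laurent right limit. We prove a non-asymptotic version of their theorem with the optimal rate. If the recurrence coefficients near index $n$ vary on a scale $N$, then polynomial linear statistics are within Kolmogorov distance $O(1/N)$ of the normal law. For symmetric recurrences Lipschitz variation is enough, and compactly supported $C^4$ test functions are also allowed. For bounded non-symmetric recurrences Lipschitz variation is enough on an open class of symbols, and analytic variation is enough for every symbol. As examples we obtain the rate $1/n$ for the Laguerre and Jacobi ensembles, for lozenge tilings of a hexagon and for products of Ginibre matrices.
\end{abstract}

\section{Introduction}

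The sum of a smooth function over the eigenvalues of a large random matrix often has Gaussian fluctuations, with no normalization. This paper is about the speed at which the Gaussian limit is reached. We work with biorthogonal ensembles \cite{Bor} and bound the error in terms of recurrence coefficients alone.

Let $\mu$ be a Borel measure on $\bbR$ and let $\psi_j,\phi_j$, $j\ge0$, be real functions with $\int\psi_j\phi_k\,{\rm d}\mu=\delta_{jk}$. We assume that
\[
\frac1{n!}\det\big(\psi_{j-1}(x_i)\big)_{i,j=1}^n\det\big(\phi_{j-1}(x_i)\big)_{i,j=1}^n\,{\rm d}\mu(x_1)\cdots{\rm d}\mu(x_n)
\]
is non-negative. It is then a probability measure, the \emph{biorthogonal ensemble} of size $n$. We also assume a recurrence
\begin{equation}\label{eq:rec}
x\psi_j(x)=\sum_kJ_{jk}\psi_k(x),\qquad J_{jk}=0\ \text{ for }|j-k|>b.
\end{equation}
All data except $b$ may depend on $n$, and the families may be finite. When $\psi_j=\phi_j$ are the orthonormal polynomials of $\mu$, one has an orthogonal polynomial ensemble and $J$ is the Jacobi matrix. The linear statistic of a function $f$ is $X_f=\sum_{j=1}^nf(x_j)$.

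Suppose that, along a subsequence, $J_{n+j,n+k}\to s_{j-k}$ for all $j,k\in\bbZ$. In other words, $J$ has as a right limit the Laurent matrix with symbol $s(w)=\sum_ls_lw^l$. Breuer and Duits \cite[Theorem 2.1, Corollary 2.2]{BD} proved that then, for every real polynomial $f$,
\begin{equation}\label{eq:BD}
X_f-\EE X_f\to N(0,\sigma^2),\qquad \sigma^2=\sum_{k\ge1}k\hat f_k\hat f_{-k},\qquad f(s(w))=\sum_k\hat f_kw^k .
\end{equation}
This extends Johansson's theorem on unitary ensembles \cite{J98}. Lambert \cite{La} gave a combinatorial proof and further applications. Neither \cite{BD} nor \cite{La} gives a rate.

Rates are known for more specific models. Lambert, Ledoux and Webb \cite{LLW} bounded the Wasserstein distance for one-cut $\beta$-ensembles, with the rate $1/n$ for polynomial statistics of the GUE. Angst, Herry, Malicet and Poly \cite{AHMP} reached $1/n$ in total variation for regular one-cut $\beta$-ensembles and smooth test functions. Both works integrate by parts against a smooth density. For analytic test functions, Berezin and Bufetov \cite{BB} obtained the Kolmogorov rates $n^{-1/5}$ for the Gaussian and Laguerre ensembles and $n^{-1/3}$ for the Jacobi ensemble, and asked for the optimal rates. Nearly optimal rates for Wigner matrices are in \cite{BH}. For discrete ensembles, Central Limit Theorems and asymptotic expansions are in \cite{BGG1,BGG2}. We are not aware of an earlier Berry--Esseen theorem in the setting of \eqref{eq:rec}.

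A bound of order $1/N$ requires control of the characteristic function up to frequency $t\asymp N$. The entries of $J$ within distance $N$ of $(n,n)$ determine about $N$ moments, and these only reach $t\asymp\sqrt N$. Moreover, when $J$ is not symmetric, the operator ${\rm e}^{{\rm i}tf(J)}$ that governs the characteristic function is in general exponentially large. Our main device for this case is to write the squared modulus of the characteristic function, up to negligible errors, as a Wiener--Hopf determinant on $[0,t]$. Resolvent estimates bound a whole analytic family of such determinants by ${\rm e}^{Ct}$. At the Laurent matrix the determinant equals ${\rm e}^{-\sigma^2t^2}$. The three circles theorem turns these two facts into exponential decay.

\section{Statement of results}

\subsection{Biorthogonal ensembles with a slowly varying recurrence}

Fix a real symbol $s(w)=\sum_{|l|\le b}s_lw^l$ and define $\sigma^2$ by \eqref{eq:BD}. For $\sigma^2>0$ put
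\[
d_n(f)=\sup_{x\in\bbR}\left|\mathbb P\big(X_f-\EE X_f\le\sigma x\big)-\frac1{\sqrt{2\pi}}\int_{-\infty}^x{\rm e}^{-y^2/2}\,{\rm d}y\right|.
\]
Write $\alpha_l(j)=J_{n+j,n+j-l}$ for the diagonals of $J$ and $\nabla u(j)=u(j+1)-u(j)$. Let $N$ be an integer with $2\le N\le n/2$. We use the following conditions, the first two being required for all $l$.
\begin{itemize}
\item[$(L_N)$] $|\alpha_l(0)-s_l|\le1/N$, and $|\nabla\alpha_l(j)|\le1/N$ for $-N\le j<N$.
\item[$(A_N)$] $|\alpha_l(0)-s_l|\le1/N$, and $|\nabla^k\alpha_l(j)|\le k!/N^k$ for $-N\le j<j+k\le N$.
\item[$(B)$] $|J_{jk}|\le K$ for $j,k<2n$.
\end{itemize}
Thus $(L_N)$ and $(A_N)$ express Lipschitz and analytic variation on the scale $N$. We speak of the \emph{symmetric case} if $\phi_j=\psi_j$ and $s_l=s_{-l}$.

We need one notion concerning symbols. Let $s(w)=\sum_{l=-q}^ps_lw^l$ with $p,q\ge1$ and $s_ps_{-q}\ne0$. Order the solutions of $s(w)=z$ so that $|w_1|\le\dots\le|w_{p+q}|$, and put $w_0=0$, $w_{p+q+1}=\infty$. The set
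\[
\Lambda=\{z\in\bbC:|w_q(z)|=|w_{q+1}(z)|\}
\]
is the limit set of the eigenvalues of the Toeplitz matrices with symbol $s$ (Schmidt and Spitzer). It is non-empty, compact and connected (Ullman); see \cite[Chapter 11]{BG}. We call $s$ \emph{regular} if $\Lambda\subset\bbR$ and
\[
|w_{q-1}(z)|<|w_q(z)|,\qquad |w_{q+1}(z)|<|w_{q+2}(z)|\qquad\text{for }z\in\Lambda.
\]
Every tridiagonal symbol with $s_1s_{-1}>0$ is regular. Regularity is preserved under small real perturbations of the coefficients $s_l$, $|l|\le b$ (see Lemma \ref{lem:fact}).

\begin{theorem}\label{th:main}
Let $f$ be a real polynomial with $\sigma^2>0$. Then
\begin{equation}\label{eq:main}
d_n(f)\le C/N
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[\rm(i)] we are in the symmetric case and $(L_N)$ holds;
\item[\rm(ii)] $s$ is regular, and $(L_N)$ and $(B)$ hold;
\item[\rm(iii)] $s$ is arbitrary, and $(A_N)$ and $(B)$ hold.
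\end{enumerate}
Under $(A_N)$ alone, $d_n(f)\le C/\sqrt N$. The constant $C$ depends only on $s,f,b$ and, where $(B)$ is assumed, on $K$.
\end{theorem}

The order $1/N$ is optimal in all three cases; see Section \ref{sec:lattice}.

\begin{remark}
Let $h$ be a real polynomial. Then $h(x)\psi_j=\sum_kh(J)_{jk}\psi_k$, and the proofs apply unchanged with $J$ replaced by $h(J)$ and $X_f$ by $X_{f\circ h}$. If $h(J)$ has a Laurent right limit, then for each fixed $N$ it eventually satisfies $(A_N)$ along the subsequence. Hence the last bound of Theorem \ref{th:main} contains \cite[Theorem 2.1]{BD}, apart from the trivial case in which the variance tends to zero.
\end{remark}

In many models the coefficients are functions of $k/n$. Taking $N=\lfloor cn\rfloor$, and using Cauchy's estimates for the second statement, we obtain the following.

\begin{corollary}\label{cor:profile}
Let $f$ be a real polynomial with $\sigma^2>0$.
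\begin{enumerate}
\item[\rm(a)] Suppose $J_{k,k-l}=a_l(k/n)+O(1/n)$ uniformly for $k/n$ near $1$, with $a_l$ Lipschitz and $a_l(1)=s_l$. Then $d_n(f)=O(1/n)$ in the symmetric case, and also if $s$ is regular and $(B)$ holds.
\item[\rm(b)] Suppose $J_{k,k-l}=a_{l,n}(k/n)$ for $k/n$ near $1$, with $a_{l,n}$ analytic and uniformly bounded on a fixed disc around $1$ and $a_{l,n}(1)=s_l+O(1/n)$. If $(B)$ holds, then $d_n(f)=O(1/n)$.
\end{enumerate}
\end{corollary}

In the symmetric case $s$ is real on the unit circle, so \eqref{eq:BD} defines $\sigma^2$ for smooth $f$ as well.

\begin{theorem}\label{th:smooth}
In the symmetric case, $(L_N)$ implies \eqref{eq:main} for every real, compactly supported $f\in C^4(\bbR)$ with $\sigma^2>0$.
\end{theorem}

\begin{remark}
One would like $(L_N)$ alone to imply \eqref{eq:main} for every symbol. We do not prove this. Since $(L_N)$ implies $(A_{N'})$ with $N'=\lfloor\frac12\log N\rfloor$, for a non-symmetric recurrence with a non-regular symbol our results give only $C/\log N$ under $(L_N)$ and $(B)$.
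\end{remark}

\subsection{Applications to orthogonal polynomial ensembles}

Theorem \ref{th:smooth} assumes nothing about the smoothness of $\mu$, which may be discrete or singular. With $N=\lfloor cn^\gamma\rfloor$ it shows that a rate in the Nevai class passes to the Central Limit Theorem without loss.

\begin{corollary}\label{cor:nevai}
Let $\mu$ be a fixed measure whose Jacobi parameters satisfy $|a_k-a_\infty|+|b_k-b_\infty|=O(k^{-\gamma})$, with $a_\infty>0$ and $0<\gamma\le1$. Then $d_n(f)=O(n^{-\gamma})$ for every real $f\in C^4(\bbR)$ that is not constant on $[b_\infty-2a_\infty,b_\infty+2a_\infty]$.
\end{corollary}

\subsection{Overview of the rest of the paper}

Section 3 expresses the characteristic function through determinants. Section 4 contains the estimates on banded matrices: one for low frequencies, and one for high frequencies in each of the three cases. The theorems are proved in Section 5, and Section 6 gives examples.

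\section{Preliminaries}

\subsection{Notation and operator theory}

The letters $C,c$ denote positive constants depending only on $s,f,b,K$. Since $d_n\le1$, we may assume that $N$, and hence $n$, is large. In Sections 3--5 we shift matrix indices by $n$, so that $J_{jk}$ stands for $J_{n+j,n+k}$.

Let $P$ be the projection onto the coordinates $j<0$, let $Q=I-P$, and write $B_-=PBP$. Determinants and inverses of operators $PTP$ are taken on $\Ran P$. On $\ell_2(\bbZ)$ put
\[
(Su)_j=u_{j-1},\quad(\cX u)_j=ju_j,\quad\wX=1+|\cX|,\quad L=s(S),\quad B^0=f(L)=\sum_k\hat f_kS^k.
\]
In all our cases $\sum k^2|\hat f_k|<\infty$. For polynomial $f$ we put $\beta=b\deg f$.

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_1$ for the trace norm. We use the standard facts $\det(I+V_1V_2)=\det(I+V_2V_1)$ and
\begin{equation}\label{eq:det}
|\det(I+T)-1|\le{\rm e}^{\|T\|_1}-1,\qquad\log|\det(I+T)|\le\Tr\log(1+|T|).
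\end{equation}
Rotfel'd's inequality \cite{Ro} states that $T\mapsto\Tr h(|T|)$ is subadditive on compact operators if $h$ is concave and increasing with $h(0)=0$. We need it for $\log(1+x)$ and $\sqrt x$. Finally, Duhamel's formula is
\[
{\rm e}^{zB}T-T{\rm e}^{zB'}=\int_0^z{\rm e}^{(z-\zeta)B}(BT-TB'){\rm e}^{\zeta B'}\,{\rm d}\zeta .
\]

\subsection{Moments and the characteristic function}

Put $X=X_f-\EE X_f$ and $\Phi(t)=\EE\,{\rm e}^{{\rm i}tX}$. Esseen's smoothing inequality reads
\begin{equation}\label{eq:esseen}
d_n(f)\le C\int_0^T\big|\Phi(t)-{\rm e}^{-\sigma^2t^2/2}\big|\,\frac{{\rm d}t}t+\frac CT .
\end{equation}
By Andr\'eief's identity, for $h$ bounded or polynomial,
\begin{equation}\label{eq:and}
\EE\prod_{j=1}^nh(x_j)=\det\Big(\int h\psi_j\phi_k\,{\rm d}\mu\Big)_{j,k=0}^{n-1}.
\end{equation}
For polynomial $h$ the right side is $\det Ph(J)P$.

For bounded $B$ with $QBP$ of trace class, put $Y_B(z)=P{\rm e}^{zB}P$. Differentiation gives
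\begin{equation}\label{eq:H}
Y_B(z){\rm e}^{-zB_-}=I+H_B(z),\qquad H_B(z)=\int_0^zP{\rm e}^{\zeta B}QBP{\rm e}^{-\zeta B_-}\,{\rm d}\zeta .
\end{equation}
We define the entire function $D_B(z)=\det(I+H_B(z))$.

Let $f$ be a polynomial. By \eqref{eq:and}, $\sum_k\EE[X^k]z^k/k!=D_{f(J)}(z)$ as formal power series. If $B$ has bandwidth $\beta$, the coefficient of $z^k$ in $H_B$ is supported on indices in $[-\beta k,\beta k]$ and involves only entries of $B$ with such indices. This gives the locality principle of \cite{BD} in the following form.
\begin{quote}
If a bounded matrix $A$ of bandwidth $b$ agrees with $J$ on $[-R,R]^2$, then the Taylor coefficients of $D_{f(A)}$ of order $k\le R/\beta-1$ are $\EE[X^k]/k!$.
\end{quote}

\begin{lemma}\label{lem:mom}
Let $m$ be even and let $g$ be entire, with Taylor coefficients $\EE[X^k]/k!$ for $k\le m$. Then $|\Phi(t)-g({\rm i}t)|\le3(t/r)^m\max_{|z|=r}|g(z)|$ for $0\le t\le r/2$.
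\end{lemma}

\begin{proof}
The function $\Phi$ differs from its Taylor polynomial of degree $m-1$ by at most $t^m\EE[X^m]/m!$. Bound this term and the tail of the series of $g$ by Cauchy's estimates.
\end{proof}

The next lemma reaches frequencies of order $n$. Let $\tilde J$ be the finite section of $J$ to the indices $-n\le j<n$, and put $\tilde B=f(\tilde J)$.

\begin{lemma}\label{lem:transfer}
Let $f$ be a polynomial and assume $(B)$. For $0\le t\le cn$ there is a matrix $G$ such that
\begin{equation}\label{eq:G}
\|G-{\rm e}^{{\rm i}t\tilde B}\|\le{\rm e}^{-n}
\end{equation}
and $|\Phi(t)|\le|\det PGP|+2n{\rm e}^{-n}$.
\end{lemma}

\begin{proof}
Let $d$ be the largest even integer not exceeding $n/\beta$. Put $h_1(y)=\sum_{k<d}({\rm i}ty)^k/k!$ and $h_2(y)=(ty)^d/d!$. By the band structure, $Ph_i(f(J))P=Ph_i(\tilde B)P$. Since $\|\tilde B\|\le C$, for small $c$ the matrix $G=h_1(\tilde B)$ satisfies \eqref{eq:G}, and $\|h_2(\tilde B)\|\le{\rm e}^{-n}$. For real $y$ we have $|{\rm e}^{{\rm i}ty}-h_1(y)|\le h_2(y)$. Positivity of the ensemble and \eqref{eq:and} now give
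\[
\big|\EE\,{\rm e}^{{\rm i}tX_f}-\det PGP\big|\le\EE\prod_j\big(1+h_2(f(x_j))\big)-1\le(1+{\rm e}^{-n})^n-1.\qedhere
\]
\end{proof}

\subsection{Toeplitz operators}

The following is a version of the Helton--Howe--Pincus formula; compare \cite{E} and \cite[Section 3.4]{BD}.

\begin{lemma}\label{lem:toep}
We have $\|Y_{B^0}(z)^{-1}\|\le{\rm e}^{C|z|}$ and $D_{B^0}(z)={\rm e}^{\sigma^2z^2/2}$.
\end{lemma}

\begin{proof}
Write $B^0=B_1+B_2$, where $B_2=\sum_{k<0}\hat f_kS^k$, and put $T_i=PB_iP$. Since $B_1$ preserves $\Ran Q$ and $B_2$ preserves $\Ran P$, we have $Y_{B^0}(z)={\rm e}^{zT_1}{\rm e}^{zT_2}$. This gives the first claim. The commutator $[T_1,T_2]=PB_2QB_1P$ is of trace class and has trace $\sigma^2$. Hence $(\log D_{B^0})'(z)=\Tr({\rm e}^{-zT_2}T_1{\rm e}^{zT_2}-T_1)=\sigma^2z$.
\end{proof}

\section{Some results for slowly varying banded matrices}

Assume $(L_N)$. For $1\le R\le N/4$ define a matrix on $\ell_2(\bbZ)$ by
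\[
(A_R)_{jk}=s_{j-k}+\vartheta\Big(\frac{j+k}{2R}\Big)(J_{jk}-s_{j-k}),\qquad\vartheta(x)=\min\{1,(2-|x|)_+\}.
\]
It agrees with $J$ on $[-R,R]^2$ and differs from $L$ in finitely many entries. It is symmetric in the symmetric case, and
\begin{equation}\label{eq:AR}
|(A_R-L)_{jk}|\le C\,\frac{\min\{1+|j|,R\}}N,\qquad\|[A_R,S]\|\le\frac CN .
\end{equation}

\subsection{Comparison with the Laurent matrix}

\begin{proposition}\label{prop:low}
Let $B$ be an operator on $\ell_2(\bbZ)$ with $\|B\|\le C$ and
\begin{equation}\label{eq:close}
\|(B-B^0)\wX^{-1}\|+\|\wX^{-1}(B-B^0)\|+\|Q(B-B^0)P\|_1\le C/N .
\end{equation}
Then $|D_B(z){\rm e}^{-\sigma^2z^2/2}-1|\le C|z|{\rm e}^{C|z|}/N$ for $|z|\le c\log N$.
\end{proposition}

\begin{proof}
The operators $\wX B^0\wX^{-1}$ and $\wX^{-1}B^0_-\wX$ are bounded. By Duhamel's formula,
\[
\|({\rm e}^{\zeta B}-{\rm e}^{\zeta B^0})\wX^{-1}\|+\|\wX^{-1}({\rm e}^{-\zeta B_-}-{\rm e}^{-\zeta B^0_-})\|\le C{\rm e}^{C|\zeta|}/N .
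\]
Both $\wX QB^0P$ and $QB^0P\wX$ are of trace class, because $\sum k^2|\hat f_k|<\infty$. In \eqref{eq:H}, first replace $QBP$ by $QB^0P$ and then replace the two exponentials. This yields $\|H_B-H_{B^0}\|_1\le C|z|{\rm e}^{C|z|}/N$. By Lemma \ref{lem:toep}, $\|(I+H_{B^0})^{-1}\|\le{\rm e}^{C|z|}$. Now apply \eqref{eq:det} to
\[
D_B/D_{B^0}=\det\big(I+(I+H_{B^0})^{-1}(H_B-H_{B^0})\big).\qedhere
\]
\end{proof}

\subsection{Symmetric matrices}

A compactly supported $f\in C^4(\bbR)$ can be written as
\begin{equation}\label{eq:four}
f(x)=\int\tilde f(u){\rm e}^{{\rm i}ux}\,{\rm d}u,\qquad\int(1+|u|)^3|\tilde f(u)|\,{\rm d}u<\infty .
\end{equation}
We show that, by time $t$, of the order of $t$ orthogonal wave packets have crossed the origin.

\begin{proposition}\label{prop:sym}
Assume the symmetric case and $(L_N)$, with $f$ as in Theorem \ref{th:main} or \ref{th:smooth}. Let $C\le t\le N/16$, $R=\sqrt{tN}$ and $B=f(A_R)$. There are at least $ct$ orthonormal vectors $\xi$, supported in $[-Ct,-1]$, with
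\begin{equation}\label{eq:packet}
\|P{\rm e}^{{\rm i}tB}\xi\|\le C\big(t^{-1/4}+\sqrt{t/N}\big).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:AR}, both $A_R-L$ and $[\cX,A_R-L]$ have norm at most $C\sqrt{t/N}$. Hence
\[
\|[\cX,B-B^0]\|\le C\sqrt{t/N},\qquad\|[B,S]\|\le C/N.
\]
This follows from the Leibniz rule for polynomial $f$, and from \eqref{eq:four} and Duhamel's formula otherwise. The operator $\mathcal V={\rm i}[\cX,B^0]=\sum{\rm i}k\hat f_kS^k$ has the symbol $v(\theta)=\frac{\rm d}{{\rm d}\theta}f(s({\rm e}^{{\rm i}\theta}))$, and $\|[B,\mathcal V]\|\le C/N$. So, in operator norm,
\begin{equation}\label{eq:heis}
{\rm e}^{-{\rm i}tB}\cX{\rm e}^{{\rm i}tB}-\cX=\int_0^t{\rm e}^{-{\rm i}\tau B}\,{\rm i}[\cX,B]\,{\rm e}^{{\rm i}\tau B}\,{\rm d}\tau=t\mathcal V+O\big(t\sqrt{t/N}\big).
\end{equation}

The function $v$ is real, has mean zero, and is not identically zero because $\sigma^2>0$. Thus $v\ge v_0>0$ on some arc. Let $\ell=\lfloor\sqrt t\rfloor$ and pack $[-v_0t/2,-1]$ with disjoint blocks of $\ell$ consecutive integers. For each block and each $\theta\in(2\pi/\ell)\bbZ$ in the arc, let $\xi_j=\ell^{-1/2}{\rm e}^{-{\rm i}j\theta}$ on the block and $\xi_j=0$ elsewhere. These vectors are orthonormal, there are at least $ct$ of them, and $\|(\mathcal V-v(\theta))\xi\|\le C\ell^{-1/2}$.

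Take $j_0$ in the block and put $y=j_0+tv(\theta)\ge v_0t/2$. By \eqref{eq:heis},
\[
\|(\cX-y){\rm e}^{{\rm i}tB}\xi\|\le\ell+Ct\ell^{-1/2}+Ct\sqrt{t/N}.
\]
Since $|\cX-y|\ge v_0t/2$ on $\Ran P$, \eqref{eq:packet} follows.
\end{proof}

\subsection{Analytic coefficients}

In the rest of this section $f$ is a polynomial. The next proof uses the classical link between triangular factorizations and the Toda flow (see, e.g., \cite{Sy}), together with the method of majorants.

\begin{proposition}\label{prop:toda}
Assume $(A_N)$. Write $\log D_{\tilde B}(z)=\sum_{k\ge2}\kappa_kz^k/k!$ and let $m$ be the largest even integer not exceeding $N/(10\beta)$. Then
\begin{equation}\label{eq:cum}
|\kappa_2-\sigma^2|\le C/N,\qquad|\kappa_k|\le k!\,C^kN^{2-k}\quad(3\le k\le m).
\end{equation}
If also $(B)$ holds, $0\le t\le cN$ and $G$ satisfies \eqref{eq:G}, then $|\det PGP|\le4{\rm e}^{-\sigma^2t^2/4}$.
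\end{proposition}

\begin{proof}
\emph{Step 1: the flow.} For small $z$ factor ${\rm e}^{z\tilde B}=\cL(z)\cU(z)$, with $\cL$ unipotent lower triangular and $\cU$ upper triangular. The matrix $B(z)=\cL^{-1}\tilde B\cL=\cU\tilde B\cU^{-1}$ has bandwidth $\beta$, as the two expressions show. Let $B^{\rm lo}$ be its strictly lower part and $B^{\rm up}=B-B^{\rm lo}$. Differentiating the factorization gives
\begin{equation}\label{eq:toda}
\cL'=\cL B^{\rm lo},\qquad\cU'=B^{\rm up}\cU,\qquad B'=[B^{\rm up},B^{\rm lo}].
\end{equation}
Since $\det Y_{\tilde B}=\prod_{j<0}\cU_{jj}$, we have $(\log\det Y_{\tilde B})'=\Tr PB(z)P$, and therefore
\begin{equation}\label{eq:second}
(\log D_{\tilde B})''(z)=\sum_{j<0\le k}B(z)_{jk}B(z)_{kj}.
\end{equation}

\emph{Step 2: majorants.} For a sequence $u$ put
\[
[u]_r(\lambda)=\sum_{k\ge0}\frac{\lambda^k}{k!}\max\{|\nabla^ku(j)|:-r\le j\le j+k\le r\},
\]
an empty maximum being zero. Let $\ll$ denote coefficientwise inequality. The discrete Leibniz rule and telescoping give, for $|l|\le\beta$,
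\[
[uv]_r\ll[u]_r[v]_r,\qquad[u(\cdot-l)]_{r-\beta}\ll[u]_r,\qquad[u(\cdot-l)-u]_{r-\beta}\ll\beta\,\partial_\lambda[u]_r .
\]
Write $B(z)=\sum B_kz^k$, and let $y_k$ be the sum of $[u]_{N-(k+1)\beta}$ over the diagonals $u$ of $B_k$. By $(A_N)$, $y_0\ll C(1-\lambda/N)^{-\deg f}\ll C_0(1-2\lambda/N)^{-1}$. We have
\[
[uS^l,vS^{l'}]=\big(u\,(v(\cdot-l)-v)-v\,(u(\cdot-l')-u)\big)S^{l+l'},
\]
so \eqref{eq:toda} gives $(k+1)y_{k+1}\ll2\beta\sum_{i+j=k}y_i\,\partial_\lambda y_j$. By induction, $y_k$ is majorized by the coefficient of $z^k$ in $y(z/N,\lambda/N)$, where
\[
\partial_zy=2\beta y\,\partial_\lambda y,\qquad y(0,\lambda)=C_0(1-2\lambda)^{-1}.
\]
The function $y$ does not depend on $N$, and it is analytic near the origin by the Cauchy--Kovalevskaya theorem. Setting $\lambda=0$ we get
\begin{equation}\label{eq:Bk}
|(B_k)_{ij}|\le C(C/N)^k,\qquad k\le m,\quad|i|\le N/2.
\end{equation}
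The second bound in \eqref{eq:cum} follows from \eqref{eq:second} and \eqref{eq:Bk}. The first follows from \eqref{eq:second} at $z=0$.

\emph{Step 3: invertibility.} Assume $(B)$, and let $\|\cdot\|_*$ be the maximal absolute row sum. Write $Y=Y_{\tilde B}$ and
\[
\sum_kZ_kz^k=Y^{-1}=P\cU^{-1}P\cL^{-1}P={\rm e}^{-z\tilde B_-}(I+H_{\tilde B})^{-1}.
\]
We claim that $\|Z_k\|_*\le{\rm e}^{Cr}r^{-k}$ for $k\le m$ and $0<r\le cN$. By the last expression, the rows $j<-\beta m$ of $Z_k$ are those of $(-\tilde B_-)^k/k!$, and these obey the bound. For the other rows use $(\cL^{-1})'=-B^{\rm lo}\cL^{-1}$ and $(\cU^{-1})'=-\cU^{-1}B^{\rm up}$. They express $Z_k$ through products of at most $k$ triangular parts of the $B_i$, of which only rows $|j|\le2\beta m$ are involved. By \eqref{eq:Bk}, the row sums are at most the coefficient of $z^k$ in $\exp\big(C\int_0^z(1-C\zeta/N)^{-1}{\rm d}\zeta\big)$. This proves the claim.

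Take $r=\eps m$, with $\eps$ a small constant. The function $\big(\sum_{k\le m}Z_kz^k\big)Y(z)-I$ vanishes to order $m+1$ at $0$ and is bounded by $C{\rm e}^{Cr}$ for $|z|=r/2$. By the Schwarz lemma it is bounded by $C{\rm e}^{Cr}2^{-m}\le1/2$ for $|z|\le r/4$. On this disc $Y(z)$ is therefore invertible and $\|Y(z)^{-1}\|_*\le C{\rm e}^{Cr}$.

On the same disc,
\[
(\log D_{\tilde B})'(z)=\Tr\big(P\tilde BQ{\rm e}^{z\tilde B}PY(z)^{-1}\big)=O({\rm e}^{Cr}),
\]
because $P\tilde BQ$ has at most $\beta$ non-zero rows. For $|z|\le r/8$, the terms of order at least $m$ in the Taylor series of this function contribute $O({\rm e}^{Cr}2^{-m})=O({\rm e}^{-cN})$. The other terms are controlled by \eqref{eq:cum}. Hence $|\det Y({\rm i}t)|=|D_{\tilde B}({\rm i}t)|\le2{\rm e}^{-\sigma^2t^2/4}$ for $0\le t\le cN$. Finally, by \eqref{eq:G},
\[
|\det PGP/\det Y({\rm i}t)|\le(1+Cn{\rm e}^{Cr-n})^n\le2.\qedhere
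\]
\end{proof}

\subsection{Regular symbols: the resolvent}

Let $s$ be regular, so that $\Lambda=[\gamma_-,\gamma_+]$. We split off from $z-A_R$ a dissipative second order difference operator. The idea is related to Kreiss' symmetrizers \cite{Kr}.

\begin{lemma}\label{lem:fact}
There is an open rectangle $\cR\supset\Lambda$, symmetric about $\bbR$, such that for $z\in\cR$ and all real $\tilde s=\sum_{|l|\le b}\tilde s_lw^l$ close to $s$,
\begin{equation}\label{eq:fact}
z-\tilde s(\rho w)=u(w)\,(y-w-w^{-1}).
\end{equation}
Here $\rho^{\pm1}$, $y$ and the coefficients of the Laurent polynomial $u$ are analytic in $(\tilde s,z)$, and bounded together with their first derivatives. We have $|u|\ge c$ on a fixed annulus around the unit circle, and $\im y\ge c\im z$ for $\im z>0$. For $\tilde s=s$ we have $\rho^2=w_qw_{q+1}$, and $y^2=4$ only at $z=\gamma_\pm$.
\end{lemma}

\begin{proof}
Near $\Lambda$ the roots $w_q,w_{q+1}$ are separated in modulus from the others. Their sum and product therefore continue analytically in $(\tilde s,z)$, and are real for real data. Take $\tilde s=s$ first. Near $\Lambda$, we have $z\in\Lambda$ if and only if $g(z)=(w_q+w_{q+1})^2/(w_qw_{q+1})\in[0,4]$. Since $\Lambda\subset\bbR$, the function $g$ is not constant, and so $\Lambda$ has no isolated point.

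If $w_qw_{q+1}<0$ at some $x\in\Lambda$, then $g\le0$ at real points near $x$, and $x$ would be isolated in $\Lambda$. So the product is positive on $\Lambda$. Put $\rho=\sqrt{w_qw_{q+1}}$ and $y=(w_q+w_{q+1})/\rho$, and define $u$ by \eqref{eq:fact}. For $z\in\Lambda$, $u$ has no zeros on the unit circle. Near $\Lambda$ we have $\Lambda=y^{-1}([-2,2])$.

We claim that $y'(x)\ne0$ for $x\in\Lambda$. If $|y(x)|<2$, a critical point would produce non-real points of $\Lambda$. If $y(x)=\pm2$, then $s'(\pm\rho)=0$, and differentiating \eqref{eq:fact} in $z$ at $w=\pm1$ gives $1=u(\pm1)y'(x)$. Replacing $\rho$ by $-\rho$ if necessary, we have $y'>0$ on $\Lambda$. All assertions now follow by compactness and continuity, since $y$ is real for real $(\tilde s,z)$.
\end{proof}

Let $A=A_{\delta N}$, with $\delta>0$ small, and $V=A-L$. The constants below do not depend on $\delta$. Let $E$ be the inclusion of the coordinates $-\beta\le j<\beta$. For large $z$ put
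\[
F(z)=E^*(z-A)^{-1}E,\qquad F^0(z)=E^*(z-L)^{-1}E .
\]

The spectrum of $A$ need not be close to $\bbR$, but $F$ can be continued. For $z\notin\Lambda$ let $\mathcal C(z)_{jk}$ be the coefficient of $w^{j-k}$ in the Laurent series of $1/(z-s(w))$ on $|w_q|<|w|<|w_{q+1}|$. Restrict all matrices to a finite window containing the support of $V$ and the range of $E$. Then $F=E^*(I-\mathcal CV)^{-1}\mathcal CE$, which is meromorphic on $\bbC\setminus\Lambda$.

Now let $\Omega=\diag(d_j)$, with $d_j\ne0$ and $d_j/d_{j-1}=\rho$ for all large $|j|$, where $|w_q|<|\rho|<|w_{q+1}|$. Then $\Omega$ differs from $\diag(\rho^j)$ by a bounded, boundedly invertible factor. So $z-\Omega L\Omega^{-1}$ has the bounded inverse $\Omega\mathcal C\Omega^{-1}$. By the resolvent identity, if $z-\Omega A\Omega^{-1}$ is invertible, then $z$ is not a pole of $F$ and
\begin{equation}\label{eq:gauge}
F(z)=E^*\Omega^{-1}(z-\Omega A\Omega^{-1})^{-1}\Omega E .
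\end{equation}
Fix a smaller open rectangle $\cR'$ with $\Lambda\subset\cR'\Subset\cR$. For bounded $z\notin\cR'$, take $d_j=|w_qw_{q+1}|^{j/2}$. Since the entries of $V$ are $O(\delta)$, a Neumann series applies. Thus, for small $\delta$, $F$ is analytic and bounded by $C$ outside $\cR'$.

\begin{lemma}\label{lem:res}
Let $\delta$ be small and let $I\subset\cR\cap\bbR$ be a fixed compact interval. Then $F$ has no poles with $|\im z|\ge C/N$. For $C/N\le|\eta|\le c$,
\begin{equation}\label{eq:Lp}
\int_I\|F(x+{\rm i}\eta)\|^{2/3}\,{\rm d}x\le C,
\end{equation}
and the same holds for $F^0$. Moreover, if $\nu>0$, $\delta\le\delta(\nu)$, $x\in I$ and $|x-\gamma_\pm|\ge\nu$, then
\begin{equation}\label{eq:wkb}
\|F(x+{\rm i}\eta)-F^0(x+{\rm i}\eta)\|\le C_\nu\Big(\delta+\frac1{N|\eta|}\Big).
\end{equation}
\end{lemma}

\begin{proof}
As $A$ is real, we may take $z=x+{\rm i}\eta\in\cR$ with $\eta>0$. Apply Lemma \ref{lem:fact} to the symbol $\sum_lA_{j,j-l}w^l$ of row $j$, obtaining $\rho_j,y_j,u_j$. By \eqref{eq:AR}, these are within $C\delta$ of their values for $s$, and they change by $O(1/N)$ from $j$ to $j+1$. Let $d_0=1$ and $d_j=\rho_jd_{j-1}$. Let $U$ be the banded matrix whose row $j$ has the symbol $u_j$, and put $\cH=\diag(y_j)-S-S^{-1}$. By \eqref{eq:fact},
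\[
\|z-\Omega A\Omega^{-1}-U\cH\|\le C/N.
\]
A superscript $0$ will denote the corresponding objects for $A=L$. A Neumann series in the norm $\sup_j\sum_k{\rm e}^{c|j-k|}|T_{jk}|$ gives
\begin{equation}\label{eq:U}
|(U^{-1})_{jk}|\le C{\rm e}^{-c|j-k|},\qquad|(U^{-1}-(U^0)^{-1})_{jk}|\le C\delta\,{\rm e}^{-c|j-k|}.
\end{equation}
Hence $z-\Omega A\Omega^{-1}=U(\cH+\Delta)$ with $\|\Delta\|\le C/N$.

Since $\im\langle\cH\xi,\xi\rangle\ge c\eta\|\xi\|^2$, the inverse $\cG=\cH^{-1}$ exists and satisfies
\[
\cG^T=\cG,\qquad\|\cG\|\le C/\eta,\qquad\|\cG e_j\|^2\le C|\cG_{jj}|/\eta .
\]
For $\eta\ge C/N$ we get $(\cH+\Delta)^{-1}=\cG-\cG\Delta(I+\cG\Delta)^{-1}\cG$. So $z$ is not a pole, and \eqref{eq:gauge} gives
\begin{equation}\label{eq:FG}
F_{jk}=\frac{d_k}{d_j}\sum_i\Big(\cG_{ji}+O\Big(\frac{|\cG_{jj}|+|\cG_{ii}|}{N\eta}\Big)\Big)(U^{-1})_{ik}.
\end{equation}

For \eqref{eq:Lp} we follow the usual proof of Kolmogorov's theorem on conjugate functions. For a unit vector $\xi$, the function $h(z)={\rm i}\langle\cG\xi,\xi\rangle$ is analytic with positive real part in the upper half of $\cR$. So $\operatorname{Re}(h^{2/3})$ is harmonic and at least $\frac12|h|^{2/3}$. It is bounded by $C$ at a fixed interior point. Seen from that point, the harmonic measure of $\cR\cap\{\im z>\eta\}$ has density at least $c$ on $I+{\rm i}\eta$, for small $\eta$. Thus $\int_I|h(x+{\rm i}\eta)|^{2/3}{\rm d}x\le C$. By polarization the same bound holds for each $\cG_{ji}$. Now \eqref{eq:U} and \eqref{eq:FG} give \eqref{eq:Lp}. The argument includes the case $A=L$.

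For \eqref{eq:wkb} we let constants depend on $\nu$. For small $\delta$ we have $|y_j^2-4|\ge c$. Let $\omega_j$ be the root of $\omega+\omega^{-1}=y_j$ in the unit disc. Then
\[
|\omega_j|\le1-c\eta,\quad|\omega_j^{-1}-\omega_j|\ge c,\quad|\omega_{j+1}-\omega_j|\le C/N,\quad|\omega_j-\omega^0|\le C\delta .
\]
Define $\xi^k$ by $\xi^k_k=(\omega_k^{-1}-\omega_k)^{-1}$ and $\xi^k_j=\omega_j\xi^k_{j\mp1}$ for $\pm(j-k)>0$. Then $\|\xi^k\|\le C\eta^{-1/2}$. Substitution shows that $\cH\xi^k=e_k+r^k$ with $|r^k_j|\le C|\xi^k_j|/N$. From $\cG e_k=\xi^k-\cG r^k$ we first get $\|\cG e_k\|\le C\eta^{-1/2}$, and then
\[
|\cG_{jk}-\xi^k_j|\le\|\cG e_j\|\,\|r^k\|\le C/(N\eta).
\]
For $A=L$ the errors $r^k$ and $\Delta$ vanish. Therefore $|\cG_{jk}|\le C$ and
\[
|\cG_{jk}-\cG^0_{jk}|\le C\delta(1+|j-k|)+C/(N\eta).
\]
Inserting this and \eqref{eq:U} into \eqref{eq:FG} proves \eqref{eq:wkb}.
\end{proof}

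\subsection{Regular symbols: a Wiener--Hopf determinant}

We now pass to an operator in the time variable. Such a passage is familiar from impurity problems for free fermions \cite{ND}.

\begin{proposition}\label{prop:WH}
Let $s$ be regular and assume $(L_N)$ and $(B)$. For every $a>0$ there are $t_0,c_1>0$ such that $|\det PGP|\le{\rm e}^{-at}$ whenever $t_0\le t\le c_1N$ and $G$ satisfies \eqref{eq:G}.
\end{proposition}

\begin{proof}
\emph{Step 1: the determinant.} Let $B$ have bandwidth $\beta$ and norm at most $C$. Write $[P,B]=E\Theta_BE^*$. For $\xi\in L_2([0,t];\bbC^{2\beta})$ and $u\in\ell_2$ put
\[
V_1\xi=\int_0^t{\rm e}^{-{\rm i}\tau B}E\xi(\tau)\,{\rm d}\tau,\qquad(V_2u)(\tau)={\rm i}\Theta_BE^*{\rm e}^{{\rm i}\tau B}u .
\]
These are Hilbert--Schmidt operators of norm at most ${\rm e}^{Ct}$. We have $V_1V_2={\rm e}^{-{\rm i}tB}P{\rm e}^{{\rm i}tB}-P$, while $W_B=V_2V_1$ has the kernel
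\[
W_B(\tau,\tau')={\rm i}\Theta_BE^*{\rm e}^{{\rm i}(\tau-\tau')B}E .
\]
For any $G,G'$ we have the factorization into block triangular operators
\begin{equation}\label{eq:block}
Q+G'PG=(G'P+Q)(PG+Q).
\end{equation}

First take $B=B^0$, and write $W^0=W_{B^0}$. By \eqref{eq:block}, $I+V_1V_2$ is the product of $Q+Y_{B^0}(-{\rm i}t)Y_{B^0}({\rm i}t)$ and, on either side, a unipotent block triangular factor whose off-diagonal block is of trace class. Its determinant is therefore $D_{B^0}(-{\rm i}t)D_{B^0}({\rm i}t)$. Lemma \ref{lem:toep} and the identity $(I+V_2V_1)^{-1}=I-V_2(I+V_1V_2)^{-1}V_1$ give
\begin{equation}\label{eq:W0}
\det(I+W^0)={\rm e}^{-\sigma^2t^2},\qquad\|(I+W^0)^{-1}\|\le{\rm e}^{Ct}.
\end{equation}

Next take the real matrix $B=\tilde B$, and let $G'=\overline G$ be the entrywise conjugate. By \eqref{eq:block},
\[
|\det PGP|^2=\det(I+V_1V_2+\Delta_1)=\det(I+\Delta_1)\det\big(I+V_2(I+\Delta_1)^{-1}V_1\big),
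\]
where $\|\Delta_1\|_1\le Cn{\rm e}^{Ct-n}$. For small $c_1$, the first factor has modulus at most $2$, and $V_2(I+\Delta_1)^{-1}V_1$ is within $1$ of $W_{\tilde B}$ in trace norm.

Let $W=W_{f(A)}$, with $A=A_{\delta N}$ as above. The kernels of $W$ and $W_{\tilde B}$ have the same Taylor coefficients up to order $c\delta N$. The kernel $(\tau-\tau')^k$ has rank at most $k+1$ and norm at most $t^{k+1}$. So
\[
\|W-W_{\tilde B}\|_1\le Ct\sum_{k>c\delta N}(Ct)^k/k!\le1
\]
if $c_1$ is small compared with $\delta$. We conclude that
\begin{equation}\label{eq:red}
|\det PGP|^2\le2\,|\det(I+W+\Delta_2)|,\qquad\|\Delta_2\|_1\le2 .
\end{equation}

\emph{Step 2: singular values.} We show that for every $\eps\in(0,1)$ one can choose $\delta$, $c_1$ and $t_0$ so that, with $C$ independent of $\eps$,
\begin{equation}\label{eq:half}
\Tr|W^0|^{1/2}\le Ct,\qquad\Tr|W-W^0|^{1/2}\le\eps t .
\end{equation}
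Choose compact intervals $I_0,I\subset\cR\cap\bbR$ such that $\overline{\cR'}\cap\bbR$ lies in the interior of $I_0$, and $I_0$ lies in the interior of $I$. Let $\Gamma$ be the boundary of the rectangle $I_0+{\rm i}[-1/t,1/t]$. By Lemma \ref{lem:res} and Cauchy's theorem, $W^0$ and $W-W^0$ have the kernels
\begin{equation}\label{eq:contour}
\frac1{2\pi}\oint_\Gamma\mathcal F(z)\,{\rm e}^{{\rm i}(\tau-\tau')f(z)}\,{\rm d}z,
\end{equation}
with $\mathcal F=\Theta_{B^0}F^0$ and $\mathcal F=\Theta_{f(A)}F-\Theta_{B^0}F^0$ respectively.

Cut $\Gamma$ into segments $\Gamma_i$ with midpoints $z_i$ and lengths between $1/(8t)$ and $1/(4t)$. Put $M_i=\sup_{\Gamma_i}\|\mathcal F\|$. On $\Gamma_i$ we have $|\im f(z_i)|+|f(z)-f(z_i)|\le C/t$. Expand the exponential in powers of $f(z)-f(z_i)$. The $k$th term of the integral over $\Gamma_i$ has rank at most $2\beta(k+1)$ and norm at most $M_iC^{k+1}/k!$. By Rotfel'd's inequality, the operator $T$ with kernel \eqref{eq:contour} satisfies $\Tr|T|^{1/2}\le C\sum_iM_i^{1/2}$.

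The vertical sides contribute $O(1)$ to this sum. On the horizontal sides we use that $\|\mathcal F\|^{1/2}$ is subharmonic. It follows that $M_i^{1/2}$ is at most $Ct^2$ times the integral of $\|\mathcal F\|^{1/2}$ over the disc $|z-z_i|\le1/(2t)$. These discs have bounded overlap, so
\[
\Tr|T|^{1/2}\le C+Ct\sup_{1/(2t)\le|\eta|\le2/t}\int_I\|\mathcal F(x+{\rm i}\eta)\|^{1/2}\,{\rm d}x .
\]
For $W^0$ the integral is bounded by \eqref{eq:Lp}. For $W-W^0$, use \eqref{eq:Lp} and H\"older's inequality within distance $\nu$ of $\gamma_\pm$. Elsewhere use \eqref{eq:wkb} and $\Theta_{f(A)}-\Theta_{B^0}=O(1/N)$. The integral is then at most $C\nu^{1/4}+C_\nu(\delta+t/N)^{1/2}$. Choosing $\nu$, $\delta$, $c_1$ and $t_0$ in this order proves \eqref{eq:half}.

\emph{Step 3: three circles.} Let $\Xi=W-W^0+\Delta_2$ and consider the entire function $g(\lambda)=\det(I+W^0+\lambda\Xi)$. Assume $t_0\ge\eps^{-2}$. We use \eqref{eq:det}, Rotfel'd's inequality, the bound $\log(1+x)\le\min\{x,\sqrt x\}$ and \eqref{eq:half}. They give
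\[
\log|g(\lambda)|\le Ct+t+2\eps^{-2}\le C_1t,\qquad|\lambda|=\eps^{-2}.
\]
On the other hand $\|\Xi\|_1\le t^2+2$. So \eqref{eq:W0} gives, for a suitable $C_2\ge1$,
\[
\log|g(\lambda)|\le1-\sigma^2t^2,\qquad|\lambda|={\rm e}^{-C_2t}.
\]
Neither $C_1$ nor $C_2$ depends on $\eps$. In the three circles theorem at $|\lambda|=1$, the inner circle has the weight
\[
\frac{\log\eps^{-2}}{\log\eps^{-2}+C_2t}\ge\frac{\log(1/\eps)}{C_2t}.
\]
Hence $\log|g(1)|\le1+\big(C_1-C_2^{-1}\sigma^2\log(1/\eps)\big)t$. Choose $\eps$ small in terms of $a$, and apply \eqref{eq:red}.
\end{proof}

\section{Proof of Theorems \ref{th:main} and \ref{th:smooth}}

\begin{proof}[Proof of Theorem \ref{th:main}]
\emph{Low frequencies.} Condition $(L_N)$ holds in all three cases. By \eqref{eq:AR}, $B=f(A_{N/4})$ satisfies \eqref{eq:close}. By locality, Lemma \ref{lem:mom} applies to $g=D_B$ with $m\ge cN$. Take $r=c\log N$. Proposition \ref{prop:low} gives $|g|\le{\rm e}^{C\log^2N}$ on $|z|=r$, so $|\Phi(t)-D_B({\rm i}t)|\le t{\rm e}^{-cN}$ for $t\le r/2$. Using Proposition \ref{prop:low} again, we find $c_0>0$ with
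\begin{equation}\label{eq:low}
\int_0^{c_0\log N}\big|\Phi(t)-{\rm e}^{-\sigma^2t^2/2}\big|\,\frac{{\rm d}t}t\le\frac CN .
\end{equation}
By \eqref{eq:esseen}, it remains to find $c_1>0$ such that
\begin{equation}\label{eq:high}
|\Phi(t)|\le N^{-2},\qquad c_0\log N\le t\le c_1N .
\end{equation}

\emph{Cases (ii) and (iii).} In case (ii), \eqref{eq:high} follows from Lemma \ref{lem:transfer} and Proposition \ref{prop:WH} with $a=3/c_0$. In case (iii) it follows from Lemma \ref{lem:transfer} and Proposition \ref{prop:toda}.

\emph{Case (i).} Let $M$ be the self-adjoint operator of multiplication by $x$ in $L_2(\mu)$, and let $P$ be the orthogonal projection onto the span of $\psi_0,\dots,\psi_{n-1}$. Add to $\Ran P$ and to its complement an infinite-dimensional summand on which $M=0$. The enlarged space can be identified with $\ell_2(\bbZ)$ so that $P$ has its earlier meaning and $e_j=\psi_{n+j}$ for $|j|\le N$.

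Let $R=\sqrt{tN}$, $B=f(A_R)$ and $\chi=(1-2|\cX|/R)_+$. Then $f(M)\chi=B\chi$, and so
\begin{equation}\label{eq:inter}
\|f(M)\chi-\chi B\|\le C/R .
\end{equation}
By Duhamel's formula, $\|{\rm e}^{{\rm i}tf(M)}\chi-\chi{\rm e}^{{\rm i}tB}\|\le Ct/R=C\sqrt{t/N}$. The vectors $\xi$ of Proposition \ref{prop:sym} satisfy $\|\xi-\chi\xi\|\le C\sqrt{t/N}$. Hence \eqref{eq:packet} also holds with $f(M)$ in place of $B$.

For small $c_1$ these vectors lie in the span of $\psi_0,\dots,\psi_{n-1}$. Complete them to an orthonormal basis of this span. By \eqref{eq:and}, $|\Phi(t)|$ is the modulus of the determinant of the compression of the unitary ${\rm e}^{{\rm i}tf(M)}$ to the span. Hadamard's inequality, which was used for a similar purpose in \cite{J97}, gives
\[
|\Phi(t)|\le\big(Ct^{-1/4}+C\sqrt{t/N}\big)^{ct}.
\]
For small $c_1$ and large $N$ this implies \eqref{eq:high}.

\emph{The bound under $(A_N)$ alone.} With the notation of Proposition \ref{prop:toda}, let $g(z)=\exp\sum_{k=2}^m\kappa_kz^k/k!$. By \eqref{eq:cum},
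\[
\log g(z)=\sigma^2z^2/2+O\big((|z|^2+|z|^3)/N\big),\qquad|z|\le cN.
\]
By locality, Lemma \ref{lem:mom} applies to $g$. With $r=\sqrt N$ it gives $|\Phi(t)-g({\rm i}t)|\le3{\rm e}^{CN}(t/\sqrt N)^m\le t{\rm e}^{-N}$ for $t\le c\sqrt N$. Now use \eqref{eq:esseen} with $T=c\sqrt N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:smooth}]
We keep the notation of case (i). Since $\|M\chi-\chi A_R\|\le C/R$, Duhamel's formula and \eqref{eq:four} show that \eqref{eq:inter} still holds. So \eqref{eq:high} follows as before.

For low frequencies take $B=f(M)$, which is bounded. By \eqref{eq:and}, $\Phi(t)=D_B({\rm i}t)$; the added summands do not affect $D_B$. Thus \eqref{eq:low} follows from Proposition \ref{prop:low} once we check \eqref{eq:close}. Define $\chi$ with $R=N/4$. Then
\[
\|(M\chi-\chi L)\wX^{-1}\|+\|(1-\chi)\wX^{-1}\|\le\frac CN,\qquad\|\wX{\rm e}^{{\rm i}uL}\wX^{-1}\|\le C(1+|u|).
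\]
By Duhamel's formula,
\begin{equation}\label{eq:ML}
\|({\rm e}^{{\rm i}uM}-{\rm e}^{{\rm i}uL})\wX^{-1}\|\le C(1+|u|)^2/N .
\end{equation}
Integrating against $\tilde f$ and taking adjoints bounds the first two terms of \eqref{eq:close}. For the third, write
\[
[P,{\rm e}^{{\rm i}uM}]={\rm i}\int_0^u{\rm e}^{{\rm i}\tau M}[P,M]{\rm e}^{{\rm i}(u-\tau)M}\,{\rm d}\tau,
\]
and similarly for $L$. The matrices $[P,M]$ and $[P,L]$ are supported in $[-b,b]^2$ and differ by $O(1/N)$. With \eqref{eq:ML} we get $\|[P,{\rm e}^{{\rm i}uM}-{\rm e}^{{\rm i}uL}]\|_1\le C(1+|u|)^3/N$. By \eqref{eq:four}, this completes the verification of \eqref{eq:close}, and the theorem follows from \eqref{eq:esseen}.
\end{proof}

\section{Examples}

\subsection{Lattice ensembles and lozenge tilings}\label{sec:lattice}

Suppose that $\mu$ is supported on $h\bbZ$, $0<h\le1$, and take $f(x)=x$. The distribution function of $X_f$ is constant between lattice points, so $d_n(f)\ge ch$.

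For example, let $\mu$ be the Poisson law of mean $n$, scaled by $1/n$. Then $J_{k,k}=1+k/n$ and $J_{k,k-1}=J_{k-1,k}=\sqrt{k/n}$. This Charlier ensemble satisfies the hypotheses of (i), (ii) and (iii) with $s(w)=w+2+w^{-1}$ and $N=\lfloor cn\rfloor$. Since $d_n(f)\ge c/n$, the order in \eqref{eq:main} cannot be improved in any of the three cases.

The Hahn ensemble describes vertical sections of uniform lozenge tilings of a hexagon. Its recurrence coefficients, after scaling the nodes to $[0,1]$, are recalled in \cite[Section 6.2]{BD}. Let the two parameters of the weight be $\tau_1n+O(1)$ and $\tau_2n+O(1)$, and let the number of nodes be $\tau_3n+O(1)$, with $\tau_1,\tau_2\ge0$ and $\tau_3>1$. Near $k=n$ the coefficients are smooth functions of $k/n$ up to $O(1/n)$, so $(L_N)$ holds with $N=\lfloor cn\rfloor$. Theorem \ref{th:smooth} gives $d_n(f)=O(1/n)$ for all $f\in C^4([0,1])$ with $\sigma^2>0$. For $f(x)=x$ the exact order is $1/n$.

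\subsection{Some other orthogonal polynomial ensembles}

For a fixed Jacobi weight the recurrence coefficients converge at the rate $k^{-2}$. Corollary \ref{cor:nevai} gives $d_n(f)=O(1/n)$ for every non-constant $f\in C^4([-1,1])$. For the Laguerre weight $x^\alpha{\rm e}^{-nx}$ we have $J_{k,k}=(2k+\alpha+1)/n$ and $J_{k,k-1}=\sqrt{k(k+\alpha)}/n$. Thus $d_n(f)=O(1/n)$ for polynomials and for compactly supported $C^4$ functions, provided $\sigma^2>0$. These rates should be compared with $n^{-1/3}$ and $n^{-1/5}$ in \cite{BB}, where the statistic is centered by its asymptotic mean.

The exponent in Corollary \ref{cor:nevai} is sharp for $\gamma<1$. Take $a_k=1+k^{-\gamma}$, $b_k=0$ and $f(x)=x$. After dividing the points by $a_n$, condition $(L_N)$ holds with $N=\lfloor cn\rfloor$. So $X/a_n$ is within $O(1/n)$ of the standard normal law, and $d_n(f)\asymp n^{-\gamma}$.

\subsection{Products of Ginibre matrices}

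The squared singular values of a product of $r$ independent $n\times n$ complex Ginibre matrices form a biorthogonal ensemble. Kuijlaars and Zhang \cite[Section 4]{KZ} showed that its monic polynomials satisfy
\[
xp_k=p_{k+1}+\sum_{l=0}^ra_{l,k}\,p_{k-l},
\]
where $a_{l,k}$ is a polynomial in $k$ of degree $(l+1)r$ with leading coefficient $\binom{r+1}{l+1}$. Divide the points by $n^r$ and take $\psi_k(x)=n^{-rk}p_k(n^rx)$. Then $J_{k,k+1}=1$ and $J_{k,k-l}=n^{-(l+1)r}a_{l,k}$. The hypotheses of Corollary \ref{cor:profile}(b) hold with
\[
s(w)=(1+w)^{r+1}/w .
\]
For $r\ge2$ this symbol is neither symmetric nor regular. We conclude that the Central Limit Theorem proved for this model in \cite{La} holds with the rate $d_n(f)=O(1/n)$, for every real polynomial $f$ with $\sigma^2>0$.

\end{document}
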